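# A refined hypercontractive inequality for second quantization and Ornstein–Uhlenbeck evolution operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addona and De Fazio represented the Ornstein–Uhlenbeck evolution operator $P_{s,t}$ as a second quantization $\Gamma(T)$ and deduced $\|P_{s,t}f\|_q\le\|f\|_p$ in the optimal range $q\le q_0$. We prove that for all $p<q\le q_0$, endpoint included,
$$\|\Gamma(T)f\|_q\le\|f\|_p^{p/q}\,M(f)^{1-p/q}.$$
Here $M(f)\le\|f\|_p$ is a weighted supremum of $L^r$ norms, with $r<p$, of Cameron–Martin translates of $f$. The constant $1$ and the exponent $1-p/q$ are optimal. We also determine the hypercontractive deficit up to explicit constants that depend only on $p$ and $q$, and we prove a stability estimate with optimal constant for the Gaussian logarithmic Sobolev inequality.

## 1. Introduction

### 1.1 Setting

Let $\mu,\nu$ be centered, possibly degenerate, Gaussian measures on a separable Hilbert space. Let $H_\mu,H_\nu$ be their Cameron–Martin spaces, with norms $|\cdot|$. A prime denotes the conjugate exponent. For $h\in H_\mu$, let $\hat h$ be the associated Gaussian variable and put $E_h=\exp(\hat h-|h|^2/2)$. Then
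$$\int f(x+h)\,\mu(dx)=\int fE_h\,d\mu,\qquad E_h^s=e^{s(s-1)|h|^2/2}E_{sh}.\tag{1}$$

The second quantization of a contraction $T:H_\mu\to H_\nu$ is the Markov operator determined by $\Gamma(T)E_h=E_{Th}$. It is a contraction from $L^s(\mu)$ to $L^s(\nu)$ for every $s\ge1$. It satisfies $\Gamma(ST)=\Gamma(S)\Gamma(T)$ and $\Gamma(T)^*=\Gamma(T^*)$; see [J, AD]. We write $\Gamma_\rho=\Gamma(\rho I)$ for the Mehler operator.

Throughout,
$$1<p<q<\infty,\qquad \rho=\sqrt{\frac{p-1}{q-1}}.$$
Nelson's inequality [N] states that
$$\|\Gamma(T)f\|_{L^q(\nu)}\le\|f\|_{L^p(\mu)}\qquad\text{if }\|T\|\le\rho.\tag{2}$$

### 1.2 Previous results

Let $U(t,s)$ be an evolution family and $B(t)$ a family of noise operators satisfying the hypotheses of [AD, Section 5]. Put
$$Q(t,s)=\int_s^tU(t,r)B(r)B(r)^*U(t,r)^*\,dr,\qquad P_{s,t}f(x)=\int f\,d\mathcal N\big(U(t,s)x,Q(t,s)\big).$$
Let $\gamma_t=\mathcal N(0,Q(t,-\infty))$, with Cameron–Martin space $\mathcal H_t$. Extending the autonomous theory of Chojnowska-Michalik and Goldys [CG], Addona and De Fazio [AD] proved
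$$P_{s,t}=\Gamma\big((U(t,s)|_{\mathcal H_s})^*\big).\tag{3}$$
They deduced that $P_{s,t}$ is a contraction from $L^p(\gamma_t)$ to $L^q(\gamma_s)$ for
$$q\le q_0:=1+(p-1)\|U(t,s)\|_{\mathcal H_s\to\mathcal H_t}^{-2},$$
and that it does not map $L^p$ into $L^q$ for $q>q_0$. The range of exponents therefore cannot be improved. We improve the inequality itself.

The best previous results in this direction known to us are the following.

* Carlen [Ca] identified the cases of equality for $\Gamma_\rho$ on $\mathbb R^n$.
* Bez, Nakamura and Tsuji [BNT] improved Nelson's inequality for functions satisfying semi-log-concavity or semi-log-convexity conditions.
* Ammari [Am] proved quadratic stability in Hellinger distance for extremizable Brascamp–Lieb inequalities; see also Ammari and Figalli [AF]. This covers the sharp Young inequality, which contains Nelson's inequality on $\mathbb R^n$. The constant in [Am] is not explicit and depends on the datum, hence on $n$.
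* Dolbeault, Esteban, Figalli, Frank and Loss [DEFFL] proved dimension-free $L^2$ stability for the infinitesimal form of (2), the logarithmic Sobolev inequality. Dovetta and Serra [DS] proved that the best constant is attained and bounded it from above.

The remainders in [Am] and [DEFFL] are bounded. They say little about a function for which (2) is far from equality.

### 1.3 New results

For $0<\varepsilon\le1$, put $r=p-\varepsilon(p-1)\in[1,p)$ and
$$M_\varepsilon(f)=\sup_{k\in H_\nu}\ \exp\Big(-\frac{|k|^2}{2\varepsilon(q-1)}\Big)\,\|f(\cdot+T^*k)\|_{L^r(\mu)}.$$
If $\|T\|\le\rho$, then $M_\varepsilon(f)\le\|f\|_p$ by (5) below. Both parts of the next theorem therefore strengthen (2).

**Theorem 1.** Let $\|T\|\le\rho$ and $f\in L^p(\mu)$.

(a) If $0<\varepsilon\le\min\{1,q'/9\}$, for instance if $\varepsilon=1/9$, then
$$\|\Gamma(T)f\|_q\le\|f\|_p^{p/q}\,M_\varepsilon(f)^{1-p/q}.$$

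(b) Let $\theta\in(0,1)$ be defined by $\dfrac{\theta}{(1-\theta)^2}=\dfrac{q-p}{p^2}$. Then
$$\|\Gamma(T)f\|_q\le\|f\|_p^{1-\theta}\,M_1(f)^{\theta}.$$

For $p=2$ one has $\theta=(1-\rho)/(1+\rho)$. The ratio $M_\varepsilon(f)/\|f\|_p$ can be arbitrarily small (Section 7), so the gain over (2) is unbounded.

Part (b) is also a dimension-free inverse theorem. If $\|f\|_p=1$ and $\|\Gamma(T)f\|_q\ge\eta$, then $\sup_h\int|f|E_h^{1/p'}d\mu\ge\eta^{1/\theta}$, however small $\eta$ is. To our knowledge Theorem 1 is new even for the Mehler operator on $\mathbb R$.

**Theorem 2 (sharpness).**

(a) Let $\|T\|=\rho$, $0<\varepsilon\le1$ and $0\le\vartheta\le1$. If $\|\Gamma(T)f\|_q\le C\|f\|_p^{1-\vartheta}M_\varepsilon(f)^\vartheta$ for all $f$, then $C\ge1$ and $\vartheta\le1-p/q$.

(b) Let $\theta^*\le1$ be the largest exponent that can replace $\theta$ in Theorem 1(b) for all $\mu,\nu,T$. Then $\theta\le\theta^*\le2\theta/(1+\theta^2)$. Moreover $\theta^*=1-p/q$ if $q\le9/8$, and $\theta^*<1-p/q$ if $p>2$.

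By (3), Theorem 1 applies to $P_{s,t}$ with $T^*k=U(t,s)k$. For example, $\varepsilon=1/9$ gives the following.

**Corollary 3.** Under the hypotheses of [AD], for $1<p<q\le q_0$ with $q<\infty$,
$$\|P_{s,t}f\|_{L^q(\gamma_s)}^q\le\|f\|_{L^p(\gamma_t)}^p\,\Big(\sup_{k\in\mathcal H_s}e^{-\frac{9|k|^2}{2(q-1)}}\,\|f(\cdot+U(t,s)k)\|_{L^{(8p+1)/9}(\gamma_t)}\Big)^{q-p}.$$
At $q=q_0$ the powers $p$ and $q-p$ are optimal for every such evolution operator.

The next result determines the deficit in (2) up to constants, and so applies to $P_{s,t}$ too. The operator $T$ need not be compact or attain its norm.

**Theorem 4.** Let $\|T\|\le\rho$ and $S=T/\rho$. For real $f$ with $\|f\|_p=1$, put
$$\Delta(f)=\inf_{a\in H_\nu,\ \pm}\Big\{\big\|\operatorname{sgn}(f)|f|^{p/2}\pm E_{S^*a}^{1/2}\big\|_2^2+\tfrac12\big(|a|^2-|S^*a|^2\big)\Big\}.$$
Then
$$\frac{\theta}{10\,pp'}\,\Delta(f)\le1-\|\Gamma(T)f\|_q\le2\Delta(f).$$

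For $T=\rho I$ and $f\ge0$, $\Delta(f)$ is the squared Hellinger distance to the extremizers.

Finally, let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. For real $g\in H^1(\gamma)$ with $\|g\|_2=1$, put
$$\mathcal E(g)=2\int|\nabla g|^2d\gamma,\qquad\operatorname{Ent}(g^2)=\int g^2\log g^2\,d\gamma,\qquad\delta(g)=\mathcal E(g)-\operatorname{Ent}(g^2).$$
Gross's inequality [G] says that $\delta\ge0$. The Rényi divergence of order $\alpha\in(0,1)$ from $g^2\gamma$ to the set of translates of $\gamma$ is
$$R_\alpha(g)=\inf_{a\in\mathbb R^n}\frac1{\alpha-1}\log\int|g|^{2\alpha}E_a^{1-\alpha}d\gamma.$$

**Theorem 5.** In every dimension:

1. $\delta(g)\ge(1-\alpha)R_\alpha(g)$ for $0<\alpha<1$.
2. $\delta(g)\ge\frac{1-\alpha}{\alpha}R_\alpha(g)$ for $\frac89\le\alpha<1$, and this constant is optimal.
3. $\delta(g)\ge\frac13\inf_{c\in\mathbb R,\,a\in\mathbb R^n}\|g-cE_a\|_2^2$. For $g\ge0$ the constant $\frac13$ can be replaced by $\frac12$.

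In the normalization of [DEFFL, DS], part 3 says that the best $L^2$ stability constant is at least $\pi/3$. By [DS] it is less than $2\pi\log2$. It is thus determined within a factor $4.2$ in all dimensions.

We do not claim that the thresholds $q'/9$ and $8/9$ are optimal, and we do not find $\theta^*$ exactly for $q>9/8$.

**Method.** We maximize an auxiliary weighted operator. The second variation at a maximizer bounds the maximal correlation of an associated coupling, and this bound improves the entropy form of (2). The optimal exponent then comes from localizing a Schrödinger ground state.

Several ingredients have precedents. The link between hypercontractivity and maximal correlation goes back to Ahlswede and Gács [AG]. Lemma 7 adapts the Fisher information argument of Carlen and Cordero-Erausquin [CC]. It is in the spirit of Fathi, Indrei and Ledoux [FIL], who improved Gross's inequality under a spectral gap assumption. The form of Theorem 1 is modelled on the refined Sobolev inequalities of [GMO].

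## 2. Reduction to the Mehler operator

For a centered Gaussian measure $\mu$, for $1\le r<p$ and $0<\alpha<1$, and for $F\ge0$, define
$$[f]_{p,r}=\sup_{h\in H_\mu}e^{-\frac{|h|^2}{2(p-r)}}\|f(\cdot+h)\|_r,\qquad B_\alpha(F)=\sup_{a\in H_\mu}\Big(\int F^\alpha E_a^{1-\alpha}d\mu\Big)^{1/\alpha}.$$
Using (1) with $\alpha=r/p$ and $h=(1-\alpha)a$, we get
$$[f]_{p,r}^p=B_{r/p}(|f|^p),\qquad\text{in particular}\qquad[f]_{p,1}=\sup_a\int|f|E_a^{1/p'}d\mu.\tag{4}$$

The quantity under the supremum in $B_\alpha$ is the $L^\alpha$ mean of $F/E_a$ for the probability measure $E_a\mu$. So $B_\alpha(F)$ is nondecreasing in $\alpha$ and is at most $\int F\,d\mu$. If $\|T\|\le\rho$ and $r=p-\varepsilon(p-1)$, then $|T^*k|^2/(p-r)\le|k|^2/(\varepsilon(q-1))$. Hence
$$M_\varepsilon(f)\le[f]_{p,r}\le\|f\|_p.\tag{5}$$
The first inequality is an equality when $T=\rho I$. The second shows that the seminorm $[\cdot]_{p,r}$ is continuous on $L^p$.

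Let $\mathcal C$ be the class of smooth functions on $\mathbb R^n$ that have a positive infimum and are bounded together with all their derivatives. It is stable under products, real powers and the Mehler operators. It is dense in the nonnegative cones of $L^p(\gamma)$ and $H^1(\gamma)$.

**Lemma 6.** Let $r=p-\varepsilon(p-1)$ and $0<\vartheta<1$. Suppose that
$$\|\Gamma_\rho f\|_q\le\|f\|_p^{1-\vartheta}[f]_{p,r}^\vartheta\tag{6}$$
holds on $(\mathbb R^n,\gamma)$ for all $n$ and all $f\in\mathcal C$. Then $\|\Gamma(T)f\|_q\le\|f\|_p^{1-\vartheta}M_\varepsilon(f)^\vartheta$ whenever $\|T\|\le\rho$ and $f\in L^p(\mu)$.

*Proof.* Consider a function $F(\hat e_1,\dots,\hat e_n)$ with $e_i\in H_\nu$ orthonormal. The three quantities in (6) are the same for this function as for $F$. By density and continuity, (6) holds for all nonnegative functions in $L^p(\nu)$.

Put $S=T/\rho$ and $g=\Gamma(S)|f|$. Then $|\Gamma(T)f|\le\Gamma_\rho g$ and $\|g\|_p\le\|f\|_p$. By (1), Jensen's inequality and duality,
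$$\|g(\cdot+\rho k)\|_r^r\le\int\Gamma(S)(|f|^r)\,E_{\rho k}\,d\nu=\int|f|^rE_{T^*k}\,d\mu=\|f(\cdot+T^*k)\|_r^r.$$
Since $|\rho k|^2/(p-r)=|k|^2/(\varepsilon(q-1))$, this gives $[g]_{p,r}\le M_\varepsilon(f)$. Now apply (6) to $g$. ∎

In Sections 3–6 we work on $(\mathbb R^n,\gamma)$.

## 3. An entropy inequality

Let $D$ denote relative entropy. Put
$$G_\rho=\mathcal N(0,\Sigma),\qquad\Sigma=\begin{pmatrix}I&\rho I\\\rho I&I\end{pmatrix},$$
so that $\int\psi\,\Gamma_\rho\phi\,d\gamma=\int\phi(x)\psi(y)\,dG_\rho$. We will use the elementary inequality
$$\langle z,\Sigma^{-1}z\rangle\ge2\langle z,\eta\rangle-\langle\eta,\Sigma\eta\rangle,\qquad z,\eta\in\mathbb R^{2n}.\tag{7}$$
Take $z=(x,y)$ and $\eta=(x/p,y/q')$. The right side equals $|x|^2/p+|y|^2/q'+\big|x/\sqrt{pp'}-y/\sqrt{qq'}\big|^2$. Hence
$$\langle z,\Sigma^{-1}z\rangle\ge|x|^2/p+|y|^2/q'.\tag{8}$$

The *maximal correlation* of a pair $(X,Y)$ is the supremum of $\mathbb E[F(X)G(Y)]$ over centered $F(X)$ and $G(Y)$ of variance one. For $G_\rho$ it equals $\rho$, by the Hermite expansion. If the pairs $(X,Y)$ and $(X',Y')$ are independent, the maximal correlation between $(X,X')$ and $(Y,Y')$ is the larger of the two individual values (Witsenhausen [W]).

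**Lemma 7.** Let $\omega$ be a centered probability measure on $\mathbb R^n\times\mathbb R^n$ with marginals $\omega_1,\omega_2$ and with $D(\omega\|G_\rho)<\infty$. Suppose its maximal correlation is at most $\kappa$, where $\kappa\ge\rho$. If $a,b\in(0,1)$ and $(1/a-1)(1/b-1)\ge\rho^2\kappa^2$, then
$$D(\omega\|G_\rho)\ge aD(\omega_1\|\gamma)+bD(\omega_2\|\gamma).$$

*Proof.* Finite entropy implies finite second moments. Let $Z\sim\omega$ and $Z'\sim G_\rho$ be independent. For $t>0$ put
$$Z_t=(X_t,Y_t)=e^{-t}Z+\sqrt{1-e^{-2t}}\,Z',\qquad\zeta_t=(\zeta_t^1,\zeta_t^2)=Z_t-\frac{Z'}{\sqrt{1-e^{-2t}}},$$
$$\xi_t=\mathbb E[\zeta_t\mid Z_t],\qquad u_t=\mathbb E[\zeta^1_t\mid X_t],\qquad v_t=\mathbb E[\zeta^2_t\mid Y_t].$$
Differentiating the Gaussian kernel shows that $\Sigma^{-1}\xi_t$, $u_t$, $v_t$ are the gradients of the log-densities of $Z_t$, $X_t$, $Y_t$ relative to $G_\rho$, $\gamma$, $\gamma$, evaluated at those variables.

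De Bruijn's identity says that relative entropy is the integral of relative Fisher information along the Ornstein–Uhlenbeck flow [BGL, Chapter 5]. Applied to $\Sigma^{-1/2}Z$ and to the two marginals, it gives
$$D(\omega\|G_\rho)=\int_0^\infty\!\mathbb E\langle\xi_t,\Sigma^{-1}\xi_t\rangle\,dt,\quad D(\omega_1\|\gamma)=\int_0^\infty\!\|u_t\|^2dt,\quad D(\omega_2\|\gamma)=\int_0^\infty\!\|v_t\|^2dt,$$
where $\|\cdot\|$ is the $L^2$ norm.

The vectors $u_t$ and $v_t$ are centered. By Witsenhausen's theorem, $(X_t,Y_t)$ has maximal correlation at most $\kappa$. Applying this to each coordinate gives $\mathbb E\langle u_t,v_t\rangle\le\kappa\|u_t\|\|v_t\|$. Now use (7) with $z=\xi_t$ and $\eta=(au_t,bv_t)$. Since $\mathbb E\langle\xi_t,\eta\rangle=a\|u_t\|^2+b\|v_t\|^2$,
$$\mathbb E\langle\xi_t,\Sigma^{-1}\xi_t\rangle-a\|u_t\|^2-b\|v_t\|^2\ge a(1-a)\|u_t\|^2+b(1-b)\|v_t\|^2-2ab\rho\kappa\|u_t\|\|v_t\|.$$
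The right side is nonnegative by the hypothesis on $a$ and $b$. Integrate in $t$. ∎

## 4. A weighted inequality and the proof of Theorem 1(b)

Put $p_1=p/(1-\theta)$. The equation defining $\theta$ becomes
$$p_1(p_1-p)=q-p,\qquad\text{equivalently}\qquad(p_1-1)(p_1-p+1)=q-1.\tag{9}$$
In particular $p<p_1<q$, and so $\theta<1-p/q$.

**Proposition 8.** Let $w$ be measurable and bounded above and below by positive constants. Then for all $\phi\in L^{p_1}(\gamma)$,
$$\|\Gamma_\rho(w^\theta\phi)\|_q\le[w]_{p,1}^\theta\,\|\phi\|_{p_1}.$$

The choice $w=f$, $\phi=f^{1-\theta}$ gives (6) with $r=1$ and $\vartheta=\theta$. Theorem 1(b) then follows from Lemma 6.

*Proof.* Let $K\phi=\Gamma_\rho(w^\theta\phi)$, and let $\Lambda>0$ be the norm of $K:L^{p_1}\to L^q$.

*Step 1: a maximizer exists.* By (2), $K$ is bounded from $L^{p_1}$ to $L^{q_1}$, where $q_1=1+(p_1-1)/\rho^2>q$. For each $y$, the measure $\mathcal N(\rho y,(1-\rho^2)I)$ has a bounded density with respect to $\gamma$. So if $\phi_j\to\phi$ weakly in $L^{p_1}$, then $K\phi_j\to K\phi$ pointwise. Boundedness in $L^{q_1}$ upgrades this to convergence in $L^q$.

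Thus $K$ is compact and attains its norm. Since $K$ is positive, there is $\phi\ge0$ with $\|\phi\|_{p_1}=1$ and $\|K\phi\|_q=\Lambda$.

Put $\psi=(K\phi/\Lambda)^{q-1}$, so that $\|\psi\|_{q'}=1$. We have $\int\phi\,K^*\psi\,d\gamma=\Lambda\ge\|K^*\psi\|_{p_1'}$. The equality case of Hölder's inequality gives $K^*\psi=\Lambda\phi^{p_1-1}$. Therefore
$$\omega(dx,dy)=\Lambda^{-1}w(x)^\theta\phi(x)\psi(y)\,G_\rho(dx,dy)$$
is a probability measure with marginals $\omega_1=\phi^{p_1}\gamma$ and $\omega_2=\psi^{q'}\gamma$.

Both marginal densities lie in $L^s(\gamma)$ for some $s>1$. Indeed, $K\phi\in L^{q_1}$ with $q_1>q$, and $K^*\psi=w^\theta\Gamma_\rho\psi\in L^{p'}$ with $p'>p_1'$. So the entropies $D_i=D(\omega_i\|\gamma)$ are finite, and
$$D(\omega\|G_\rho)=-\log\Lambda+\theta\int\log w\,d\omega_1+\frac{D_1}{p_1}+\frac{D_2}{q'}<\infty.\tag{10}$$

*Step 2: the second variation.* Let $F,G$ be bounded, with $\int F\,d\omega_1=\int G\,d\omega_2=0$. Testing $K$ on $\phi(1+sF)$ and $\psi(1+sG)$ gives
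$$1+s^2\int F(x)G(y)\,d\omega\le\|1+sF\|_{L^{p_1}(\omega_1)}\,\|1+sG\|_{L^{q'}(\omega_2)}.$$
Expanding at $s=0$,
$$\int F(x)G(y)\,d\omega\le\frac{p_1-1}2\int F^2d\omega_1+\frac{q'-1}2\int G^2d\omega_2.$$
Replace $(F,G)$ by $(cF,G/c)$, optimize in $c>0$, and use the density of bounded functions. It follows that $\omega$ has maximal correlation at most
$$\kappa=\sqrt{(p_1-1)/(q-1)}\ge\rho.$$

*Step 3: the entropy bound.* Let $a=\theta+1/p_1=(p_1-p+1)/p_1$ and $b=1/q'$. By (9),
$$\Big(\frac1a-1\Big)\Big(\frac1b-1\Big)=\frac{p-1}{(p_1-p+1)(q-1)}=\rho^2\kappa^2.$$
Let $z_0=(x_0,y_0)$ be the mean of $\omega$. Centering $\omega$ does not change its maximal correlation. It lowers the three entropies by $\frac12\langle z_0,\Sigma^{-1}z_0\rangle$, $\frac12|x_0|^2$ and $\frac12|y_0|^2$ respectively. Since $a-1/p=\theta/p'$, Lemma 7 and (8) give
$$D(\omega\|G_\rho)\ge aD_1+\frac{D_2}{q'}-\frac{\theta|x_0|^2}{2p'}.$$
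Comparing with (10),
$$\frac1\theta\log\Lambda\le\int\log w\,d\omega_1-D_1+\frac{|x_0|^2}{2p'}.\tag{11}$$

On the other hand, the Gibbs inequality $\log\int e^V d\gamma\ge\int V d\omega_1-D_1$ gives, for every $h$,
$$\log[w]_{p,1}\ge\log\int wE_h\,d\gamma-\frac{|h|^2}{2(p-1)}\ge\int\log w\,d\omega_1-D_1+\langle h,x_0\rangle-\frac{p'}2|h|^2.$$
For $h=x_0/p'$ the right side equals that of (11). Hence $\Lambda\le[w]_{p,1}^\theta$. ∎

## 5. Logarithmic Sobolev inequalities

**Lemma 9.** Let $p>1$, $c>0$, and $g\in H^1(\gamma)$ with $\|g\|_2=1$. Then
$$\Big(\frac c2+\frac1{p'}\Big)\operatorname{Ent}(g^2)\le\mathcal E(g)+\log\big[|g|^c\big]_{p,1}.$$

*Proof.* First let $g,w\in\mathcal C$ with $\|g\|_2=1$. Fix $p$ and regard $\rho,\theta,p_1$ as functions of $q$. Proposition 8 and Hölder's inequality give
$$\int g^{2/q'}\,\Gamma_\rho\big(w^\theta g^{2/p_1}\big)\,d\gamma\le[w]_{p,1}^\theta.$$
Both sides equal $1$ at $q=p$, so we may compare their right derivatives there. By (9), the derivatives of $\theta$, $1/p_1$, $1/q'$ and $-\log\rho$ at $q=p$ are $p^{-2}$, $-p^{-3}$, $p^{-2}$ and $\frac1{2(p-1)}$.

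The generator $L$ of the semigroup $\Gamma_{e^{-t}}$ satisfies
$$\int g^{2/p'}L(g^{2/p})\,d\gamma=-\int\nabla g^{2/p'}\cdot\nabla g^{2/p}\,d\gamma=-\frac{2}{pp'}\mathcal E(g).$$
Differentiation under the integral is justified because the derivatives grow at most linearly in $x$. After multiplying by $p^2$ we obtain
$$\int g^2\log w\,d\gamma+\frac1{p'}\operatorname{Ent}(g^2)\le\mathcal E(g)+\log[w]_{p,1}.$$

By density and Fatou's lemma this extends to all $g\in H^1(\gamma)$ with $\|g\|_2=1$, since $g$ may be replaced by $|g|$. By mollification it extends to all measurable $w$ bounded above and below by positive constants.

Take $w_j=\min\{j,\max\{|g|^c,1/j\}\}$. Then $[w_j]_{p,1}\le[|g|^c]_{p,1}+1/j$. Dominated convergence gives $\int g^2\log w_j\,d\gamma\to\frac c2\operatorname{Ent}(g^2)$, and the lemma follows. ∎

Taking $p=1/\alpha$ and $c=2\alpha$, and using (4), proves part 1 of Theorem 5. Taking $p=5/4$ and $c=2$ gives
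$$\sup_a\int g^2E_a^{1/5}d\gamma=1\quad\Longrightarrow\quad\mathcal E(g)\ge\tfrac65\operatorname{Ent}(g^2).\tag{12}$$
We apply this to a power of a ground state, translated so that the hypothesis holds.

**Proposition 10.** Let $V$ be measurable with $|V(x)|\le C(1+|x|)$. Then
$$\lambda:=\sup\Big\{\int Vu^2d\gamma-\mathcal E(u):\ u\in H^1(\gamma),\ \|u\|_2=1\Big\}\le\log B_{8/9}(e^V).$$

*Proof.* The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact, and $\||x|u\|_2\le C_n\|u\|_{H^1(\gamma)}$. By the direct method the supremum is attained at some $u\ge0$, which satisfies
$$2\int\nabla u\cdot\nabla\varphi\,d\gamma=\int(V-\lambda)u\varphi\,d\gamma\qquad\text{for all }\varphi\in H^1(\gamma).\tag{13}$$

*Step 1: translation.* The function $J(a)=\int u^{8/5}E_a^{1/5}d\gamma$ is the convolution of a function in $L^{5/4}(dx)$ with one in $L^5(dx)$. It is therefore continuous and vanishes at infinity, so it attains its maximum at some point $b$. Put
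$$\tilde u=u(\cdot+b)E_{-b}^{1/2},\qquad\tilde V=V(\cdot+b)+\log E_{-b}.$$
The measures $\tilde u^2\gamma$ and $e^{\tilde V}\gamma$ are the translates by $-b$ of $u^2\gamma$ and $e^V\gamma$. In particular $B_{8/9}(e^{\tilde V})=B_{8/9}(e^V)$.

The map $u\mapsto\tilde u$ is a bijection of $H^1(\gamma)$ preserving the $L^2$ norm. For any $u\in H^1(\gamma)$, a change of variables and an integration by parts give
$$\mathcal E(\tilde u)-\mathcal E(u)=\int\Big(\frac{|b|^2}2-b\cdot x\Big)u^2d\gamma=\int\tilde V\tilde u^2d\gamma-\int Vu^2d\gamma.$$
So $\tilde u$ is a maximizer for $\tilde V$, with the same value $\lambda$. We may therefore assume $b=0$.

*Step 2: the power $4/5$.* Put $g=u^{4/5}/\|u^{4/5}\|_2$. Since $J$ is maximal at $0$, we have $\sup_a\int g^2E_a^{1/5}d\gamma=1$. For $\eta>0$, take $\varphi=(u+\eta)^{3/5}$ in (13). This gives
$$\tfrac{15}{16}\,\mathcal E\big((u+\eta)^{4/5}\big)=\int(V-\lambda)\,u\,(u+\eta)^{3/5}d\gamma.$$
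Let $\eta\downarrow0$, using dominated convergence on the right and lower semicontinuity on the left. We find that $g\in H^1(\gamma)$ and
$$\lambda\le\int Vg^2d\gamma-\tfrac{15}{16}\mathcal E(g).$$
Since $\frac{15}{16}\cdot\frac65=\frac98$, (12) and the Gibbs inequality yield
$$\lambda\le\int Vg^2d\gamma-\tfrac98\operatorname{Ent}(g^2)\le\tfrac98\log\int e^{8V/9}d\gamma\le\log B_{8/9}(e^V).\qquad∎$$

**Proof of Theorem 5, part 2.** Apply Proposition 10 with $e^{V}=\min\{j,\max\{g^2,1/j\}\}$, using $g$ as a competitor in the supremum. We have $B_{8/9}(e^V)^{8/9}\le B_{8/9}(g^2)^{8/9}+j^{-8/9}$. Let $j\to\infty$ and use the monotonicity of $B_\alpha$ in $\alpha$. This gives
$$\delta(g)\ge-\log B_\alpha(g^2)=\frac{1-\alpha}\alpha R_\alpha(g),\qquad\tfrac89\le\alpha<1.\tag{14}$$

For optimality we use a Gaussian mixture, as in [ELS]. Let $g^2=(E_b+E_{-b})/2$. Then $|\nabla g|\le|b|g/2$, so $\mathcal E(g)\le|b|^2/2$. From $g^2\ge E_{\pm b}/2$ we get $\operatorname{Ent}(g^2)\ge|b|^2/2-\log2$. Hence $\delta(g)\le\log2$.

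On the other hand,
$$\int E_b^\alpha E_a^{1-\alpha}d\gamma=e^{-\alpha(1-\alpha)|a-b|^2/2}.\tag{15}$$
Together with $(s+t)^\alpha\le s^\alpha+t^\alpha$, this gives $\limsup_{|b|\to\infty}B_\alpha(g^2)\le\frac12$. So the constant in (14) cannot be increased. ∎

**Proof of Theorem 5, part 3.** Let $d(g)=\inf_{c,a}\|g-cE_a\|_2$, and extend $\delta$ to all of $H^1(\gamma)$ by homogeneity of degree two. If $g\ge0$ and $\|g\|_2=1$, part 1 with $\alpha=\frac12$ gives
$$d(g)^2=1-\sup_a\Big(\int gE_a^{1/2}d\gamma\Big)^2\le1-e^{-2\delta(g)}\le2\delta(g).$$

For real $g$ we split into positive and negative parts, as in [DEFFL]. We may assume $m=\|g_+\|_2^2\ge\frac12$. Then
$$\delta(g)=\delta(g_+)+\delta(g_-)-m\log m-(1-m)\log(1-m)\ge\delta(g_+)+(1-m).$$
By the triangle and Cauchy–Schwarz inequalities, $d(g)\le\sqrt{2\delta(g_+)}+\sqrt{1-m}\le\sqrt{3\delta(g)}$. ∎

## 6. Proof of Theorem 1(a)

Let $f\in\mathcal C$ and $r=p-\varepsilon(p-1)$. For $s\in[p,q]$ put
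$$\rho_s=\sqrt{\frac{p-1}{s-1}},\qquad f_s=\Gamma_{\rho_s}f,\qquad g_s=\Big(\frac{f_s}{\|f_s\|_s}\Big)^{s/2},\qquad r_s=s-\varepsilon(s-1).$$

Mehler's formula gives $f_s(\cdot+h)=\Gamma_{\rho_s}\big(f(\cdot+\rho_sh)\big)$, and we have $\rho_s^2(r_s-1)=r-1$. By Nelson's inequality, or by contractivity on $L^1$ when $\varepsilon=1$,
$$\|f_s(\cdot+h)\|_{r_s}\le\|f(\cdot+\rho_sh)\|_r.$$
Also $|h|^2/(s-r_s)=|\rho_sh|^2/(p-r)$. Therefore
$$[f_s]_{s,r_s}\le[f]_{p,r}.\tag{16}$$

Gross's computation [G] gives
$$\frac d{ds}\log\|f_s\|_s=\frac{\operatorname{Ent}(g_s^2)}{s^2}+\frac{\int f_s^{s-1}Lf_s\,d\gamma}{2(s-1)\|f_s\|_s^s}=-\frac{\delta(g_s)}{s^2}.$$
Since $r_s/s=1-\varepsilon/s'\ge1-\varepsilon/q'\ge8/9$, we may apply (14) with $\alpha=r_s/s$. With (4) and (16), it gives
$$\delta(g_s)\ge s\log\frac{\|f_s\|_s}{[f_s]_{s,r_s}}\ge s\,y(s),\qquad\text{where }y(s)=\log\frac{\|f_s\|_s}{[f]_{p,r}}.$$
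Thus $dy/ds\le-y/s$, so $s\,y(s)$ is nonincreasing. The inequality $q\,y(q)\le p\,y(p)$ is (6) with $\vartheta=1-p/q$. Lemma 6 completes the proof. ∎

## 7. Proof of Theorem 2

**(a)** Taking $f=1$ shows $C\ge1$. For a unit vector $v\in H_\mu$, an integer $m\ge1$ and $R>0$, put
$$f=\sum_{j=1}^mE_{jRv}^{1/p}.$$
The quantities $\|f\|_p$ and $[f]_{p,r}$ can be computed on $(\mathbb R,\gamma)$ and do not depend on $v$. By (1),
$$\big\|\Gamma(T)E_{jRv}^{1/p}\big\|_q=\exp\Big(\frac{j^2R^2}{2p^2}\big((q-1)|Tv|^2-(p-1)\big)\Big),$$
which tends to $1$ as $|Tv|\to\rho$. For nonnegative functions, $\|\sum u_j\|_q^q\ge\sum\|u_j\|_q^q$. The assumed inequality and (5) therefore give
$$m^{1/q}\le C\|f\|_p^{1-\vartheta}[f]_{p,r}^\vartheta.$$

Now let $R\to\infty$. After multiplication by the $p$-th root of the Gaussian density, the summands of $f$ are translates of one unit vector of $L^p(dx)$. Hence $\|f\|_p\to m^{1/p}$. By (4), (15) and Minkowski's inequality, with $\alpha=r/p$,
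$$[f]_{p,r}\le\sup_{a\in\mathbb R}\sum_{j=1}^me^{-\alpha(1-\alpha)(a-jR)^2/(2r)}\longrightarrow1.$$
So $m^{1/q}\le Cm^{(1-\vartheta)/p}$ for all $m$, which forces $\vartheta\le1-p/q$.

**(b)** Suppose that (6) holds with $r=1$ and exponent $\vartheta$, for all $n$ and all $f\in L^p(\gamma)$. Let $F\ge0$ be bounded and Lipschitz on $\mathbb R$. Put
$$Z_n(x)=\frac{|x|^2-n}{\sqrt{2n}},\qquad f_n=F(Z_n).$$

Under $G_\rho$, the pair $(Z_n(x),Z_n(y))$ converges in law to a standard Gaussian pair with correlation $\rho^2$. Hence $\|f_n\|_p\to\|F\|_p$. Testing against bounded continuous functions of $Z_n$ gives $\liminf\|\Gamma_\rho f_n\|_q\ge\|\Gamma_{\rho^2}F\|_q$.

Next, $Z_n(\cdot+h)-Z_n\to0$ in $L^2(\gamma)$, uniformly for bounded $|h|$. Large $|h|$ do not contribute to $[f_n]_{p,1}$, because $F$ is bounded. So $[f_n]_{p,1}\to\|F\|_1$, and
$$\|\Gamma_{\rho^2}F\|_q\le\|F\|_p^{1-\vartheta}\|F\|_1^\vartheta.$$

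By approximation this holds for $F=\mathbf 1_{[z,\infty)}$. Put $\sigma=1+\rho^4(q-1)$ and $k=z/(\rho^2\sigma')$. Testing against $E_k$ gives, as $z\to\infty$,
$$\|\Gamma_{\rho^2}F\|_q\ge e^{-\frac{k^2}{2(q-1)}}\,\gamma\big([z-\rho^2k,\infty)\big)=\exp\Big(-\frac{z^2}{2\sigma}+o(z^2)\Big).$$
Therefore $1/\sigma\ge(1-\vartheta)/p+\vartheta$. This rearranges to
$$\frac\vartheta{1-\vartheta}\le\frac{q-p}{p(p-1)}.$$
For $p>2$ it implies $\vartheta<1-p/q$.

Part (a) also gives $\vartheta/(1-\vartheta)\le(q-p)/p$. Since $\max\{1,p-1\}\ge p/2$, the two bounds combine to
$$\frac\vartheta{1-\vartheta}\le\frac{2(q-p)}{p^2}=\frac{2\theta}{(1-\theta)^2},$$
that is, $\vartheta\le2\theta/(1+\theta^2)$. Finally, if $q\le9/8$, then $\varepsilon=1$ is allowed in Theorem 1(a), so $\theta^*=1-p/q$. ∎

## 8. Proof of Theorem 4

For $s,t\ge0$, the function $\alpha\mapsto\alpha s^2+(1-\alpha)t^2-s^{2\alpha}t^{2-2\alpha}$ is concave and nonnegative on $(0,1)$. At $\alpha=\frac12$ it equals $(s-t)^2/2$. This gives a refined Young inequality (compare [Al]):
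$$\frac{(s-t)^2}{pp'}\le\frac{s^2}p+\frac{t^2}{p'}-s^{2/p}t^{2/p'}\le(s-t)^2.\tag{17}$$
If $s<0$ and $s^{2/p}$ is read as $-|s|^{2/p}$, the middle expression is at most $2(s-t)^2$, by Young's inequality.

For $a\in H_\nu$, put $k=a/(\rho p')$ and $\tau(a)=\frac12(|a|^2-|S^*a|^2)\ge0$. By (1),
$$\Gamma(T)^*\frac{E_k}{\|E_k\|_{q'}}=e^{-\frac{|k|^2}{2(q-1)}}E_{T^*k}=e^{-\tau(a)/(pp')}E_{S^*a}^{1/p'}.\tag{18}$$
Write $F=\operatorname{sgn}(f)|f|^{p/2}$.

*Upper bound.* Integrating the upper bounds above, with $s=\pm F$ and $t=E_{S^*a}^{1/2}$, gives
$$\pm\int fE_{S^*a}^{1/p'}d\mu\ge1-2\big\|F\mp E_{S^*a}^{1/2}\big\|_2^2.$$
By (18) and duality,
$$\|\Gamma(T)f\|_q\ge1-2\big\|F\mp E_{S^*a}^{1/2}\big\|_2^2-\tau(a).$$
Optimizing over $a$ and the sign gives $1-\|\Gamma(T)f\|_q\le2\Delta(f)$.

*Lower bound.* Put $\ell=-\log\|\Gamma(T)f\|_q\in[0,\infty]$. By (18), the lower bound in (17), and $1-x\le e^{-x}$,
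$$M_1(f)=\sup_ae^{-\tau(a)/(pp')}\int|f|E_{S^*a}^{1/p'}d\mu\le\exp\Big(-\frac{\Delta(|f|)}{pp'}\Big).$$
Theorem 1(b) then gives $\Delta(|f|)\le pp'\ell/\theta$.

It remains to control the sign of $f$. We may assume $m=\|f_+\|_p^p\ge\frac12$. Since $|\Gamma(T)f|\le\max\{\Gamma(T)f_+,\Gamma(T)f_-\}$, inequality (2) gives
$$e^{-q\ell}\le m^{q/p}+(1-m)^{q/p}\le m^{q/p-1}.$$
Because $\theta<1-p/q$, it follows that $1-m\le-\log m\le pp'\ell/\theta$. As $\|F-|F|\|_2=2\sqrt{1-m}$, the triangle inequality gives
$$\sqrt{\Delta(f)}\le\sqrt{\Delta(|f|)}+2\sqrt{1-m}\le3\sqrt{pp'\ell/\theta}.$$

So $\ell\ge x:=\theta\Delta(f)/(9pp')$. Choosing $a=0$ shows $\Delta(f)\le2$, so $x\le1/18$. Hence
$$1-\|\Gamma(T)f\|_q\ge1-e^{-x}\ge\tfrac9{10}x=\frac{\theta}{10\,pp'}\Delta(f).\qquad∎$$
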